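\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs,geometry,hyperref}
\numberwithin{equation}{section}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cO{{\cal O}}
\def\E{{\sf E}}
\def\hG{\widehat\Gamma}
\def\hD{\widehat\Delta}
\def\De{\Delta_{\rm eff}}

\begin{document}

\begin{center}
{\Large\bf Dynamical RG to All Orders and Running Couplings\\[4pt] in de Sitter Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Perturbation theory around a conformal field theory in de Sitter space produces logarithms that grow with time. Green and Premkumar argued that the leading logarithms resum to a power law, set by the flat space anomalous dimension at the Hubble scale. We show that, for the two-point functions of the lightest operators in each symmetry sector, the logarithms exponentiate to all orders. The exponent is a finite matrix, and we compute it up to terms quadratic in the beta function. For a nondegenerate scalar it is the logarithmic slope of the flat space correlator at a universal distance, which gives two further orders in the $\epsilon$ expansion. The beta function also gives conserved currents an anomalous exponent and mixes the deforming operator with the energy density. In gauge theories this mixing changes even the leading logarithms. In Yang--Mills theory, ${\rm tr}\,F^2$ decays with the two exponents $4+(1\pm\sqrt5)\beta(g)/g$, instead of the flat space value $4+2\beta(g)/g$. We also obtain two-loop exponents for quark bilinears in QCD.
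\end{abstract}

\tableofcontents

\section{Introduction}

Loop corrections to de Sitter correlators often grow with time~\cite{Weinberg}. However small the coupling, a term such as $\lambda\log a$ eventually becomes large, and a fixed-order calculation then says little. A common remedy is the dynamical renormalization group (DRG), which promotes the first logarithm to a power law~\cite{Burgess}. That the higher logarithms follow this pattern is usually assumed.

The question is sharpest near a conformal field theory (CFT). Green and Premkumar~\cite{GP} deformed a CFT by a nearly marginal operator $\cO$ and found, at leading-log order,
\beq\label{eq:GP}
\langle \cO(\vec x_1,\tau_0)\cO(\vec x_2,\tau_0)\rangle\propto X^{-2(\Delta+\gamma(H))}\ ,\qquad X=\frac{x_{12}}{|\tau_0|}\ .
\eeq
Here $\tau_0$ is conformal time and $\gamma(H)$ is the flat space anomalous dimension at the Hubble scale. At a fixed point, (\ref{eq:GP}) follows from Weyl invariance. Away from one, they computed the first logarithm, assumed that the others can be absorbed by the DRG, and argued that the result extends to gauge fields. They left open the range of validity of the DRG.

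Several parts of this picture have been developed further. For scalar fields, Soft de Sitter Effective Theory interprets secular logarithms as anomalous dimensions~\cite{SdSET,CGH}, and loop calculations support this view~\cite{Premkumar}. All-orders decay bounds are known for massive scalars~\cite{MM,Hollands}. However, it has been argued that the standard effective theory does not describe classically conformal interactions~\cite{FS}. For deformed CFTs, the resummation has been exhibited in the solvable Ising model~\cite{GV}. For gauge fields, the late-time boundary current acquires an anomalous dimension~\cite{ST}, and loops change the falloff of the electric field while the magnetic one is protected~\cite{BPST}. In anti-de Sitter space, boundary dimensions have been computed in conformal perturbation theory~\cite{HMPS,LMvR} and related to the beta function~\cite{CCDS}.

In this work we derive the DRG for deformed CFTs to all orders, and use it to go beyond (\ref{eq:GP}). The main step is to map the two-point function to an evolution problem on a cylinder. At late times the coupling on the cylinder is constant over a long interval. It equals the running coupling at the imaginary, angle-dependent scale $-iH\cos\vartheta$. This has three consequences.
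\begin{itemize}
\item The secular logarithms exponentiate, but the exponent is a matrix $\hG$ that can mix operators of different spin.
\item The part of $\hG$ linear in the beta function follows from flat space data. For a flow with $\lambda\sim\epsilon$, Equation~(\ref{eq:GP}) gives the exponent to order $\epsilon$. We obtain it through order $\epsilon^3$.
\item In a gauge theory the new term is as large as $\gamma(H)$, and (\ref{eq:GP}) fails at leading-log order.
\end{itemize}
All statements are about perturbation series. Their inputs are standard properties of renormalized correlators, listed in Section~\ref{sec:def}, none of which refers to late times.

Section~\ref{sec:CPT} contains the general results. Sections~\ref{sec:YM} and~\ref{sec:QCD} apply them to Yang--Mills theory and massless QCD, and Section~\ref{sec:conc} concludes. The estimates behind the all-orders argument are proved in Appendix~\ref{app:proof}. Integrals and a check are in Appendix~\ref{app:int}.

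\section{Conformal Perturbation Theory}\label{sec:CPT}

\subsection{Definition}\label{sec:def}

Consider a unitary CFT with a discrete spectrum in $d\geq3$ spacetime dimensions, deformed by a scalar of dimension $d-\epsilon$,
\beq
S=S_{\rm CFT}+\lambda\mu^\epsilon\int d^dx\sqrt g\,\cO\ .
\eeq
We expand in $\lambda$ and $\epsilon$ together, and allow $\epsilon=0$. The running coupling is $\bar\lambda(\mu)$. We write $\lambda_H=\bar\lambda(H)$, $\beta=\mu\,d\bar\lambda/d\mu$ and $\omega=\partial_\lambda\beta$, with $\beta$ and $\omega$ evaluated at $\lambda_H$. The symbol $O(\beta^2)$ means $\beta^2$ times a power series. For a gauge theory we take $\lambda=\log g$ and $\cO=\partial{\cal L}/\partial\lambda$, and expand in $g^2$. We assume that the symmetries allow no counterterm of lower dimension than $\cO$, apart from the identity, even when $\lambda$ depends on position.

The Bunch--Davies two-point function is the analytic continuation of the one on a sphere of radius $1/H$ (see~\cite{HMM}). If the points are separated by an angle $\theta$, their chordal distance $X=2\sin(\theta/2)$ continues to the variable $X$ in (\ref{eq:GP}). We send the two points to the ends $t=\pm\infty$ of the unit cylinder ${\mathbb R}\times S^{d-1}$. With $n$ a unit vector on $S^{d-1}$, the metric of the sphere is
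\beq\label{eq:metric}
ds^2=\frac{dt^2+d\Omega^2}{H^2w^2}\ ,\qquad w=\delta\cosh t-\sqrt{\delta^2-1}\;n_d\ ,\qquad \delta=\frac2X\ .
\eeq
The real part of $w$ is positive for all $X>0$, so we can continue in $X$ by substitution. This plays the role of the complex time contour of~\cite{GLSSZ,GP}. For $X>2$,
\beq\label{eq:w}
w=e^{-t-\ell}+e^{t-\ell}-iy\,n_d\ ,\qquad \ell=\log X\ ,\qquad y=\sqrt{1-4/X^2}\ .
\eeq
The $d$-th direction is the one along the geodesic joining the points. At large $X$ it becomes the comoving time direction, so $J_d$ is a charge density and $F_{id}$ is an electric field.

We use three properties of renormalized perturbation theory.
\begin{enumerate}
\item[(i)] \emph{Local RG}~\cite{Osborn}. The theory in the metric (\ref{eq:metric}) is the theory on the unit cylinder with the local coupling $\bar\lambda(Hw)$.
\item[(ii)] \emph{Radial quantization.} At constant coupling, correlators on the cylinder can be expanded in energy eigenstates across any gap in $t$ (see~\cite{PRER}).
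\item[(iii)] \emph{Power counting.} Renormalized correlators are distributions, singular only where points collide, with a degree of singularity fixed by the order of perturbation theory (see~\cite{BF}).
\end{enumerate}
Appendix~\ref{app:proof} states (ii) and (iii) as inequalities.

We expand around the constant coupling $\lambda_H$. The remainder is the source
\beq\label{eq:sigma}
\sigma=\bar\lambda(Hw)-\lambda_H=\sum_{k\geq1}\frac{\log^kw}{k!}(\beta\partial_\lambda)^k\lambda=\beta\,\frac{w^\omega-1}{\omega}+O(\beta^2)\ ,
\eeq
which is a polynomial in $\log w$ at each order. It preserves the internal symmetries and the rotations that fix $n_d$. A \emph{sector} is an irreducible representation of these symmetries.

Fix a sector. Let $V$ be the finite-dimensional space of its lightest states other than the vacuum, and let $\Delta_0$ be their dimension at $\lambda=\epsilon=0$. Let $P$ project on $V$, and let $\E$ be the Hamiltonian on $V$ at coupling $\lambda_H$, measured from the vacuum. Define
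\beq\label{eq:W}
W[\sigma]=\frac{P\,{\cal U}P}{\langle0|{\cal U}|0\rangle}-\frac{P\,{\cal U}|0\rangle\langle0|{\cal U}P}{\langle0|{\cal U}|0\rangle^2}\ ,\qquad {\cal U}={\cal T}\,e^{-\int\sigma\cO}\ ,
\eeq
where ${\cal U}$ includes all counterterms. The second term is present only in the sector of the vacuum. Time translations act as $W[\sigma(\cdot-s)]=e^{s\E}W[\sigma]e^{-s\E}$.

The states in $V$ correspond to local operators. To define these, we switch $\sigma$ off smoothly at a physical distance $1/\Lambda$ from each point, that is, at $|t|=t_c=\ell+\log(\Lambda/H)$. The matrix of connected two-point functions is
\beq\label{eq:G}
G(X)=\lim_{\Lambda\to\infty}Z_+\,e^{-t_c\E}\,W[\sigma]\,e^{-t_c\E}\,Z_-\ ,
\eeq
where $Z_\pm(\Lambda/H)$ renormalize the operators in flat space. Another choice of operator scheme multiplies $G$ by constant matrices.

\subsection{Dynamical RG}\label{sec:DRG}

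We now introduce a sliding cutoff, in the spirit of~\cite{Polchinski}. Let $\chi(t)$ be smooth, equal to $1$ for $t\leq0$ and to $0$ for $t\geq1$. Set
\beq
U(s)=e^{-s\E}\,W[\chi(\cdot-s)\,\sigma]\,e^{-t_c\E}\ .
\eeq
At $s=-t_c-1$ this is the constant matrix $e^{\E}$. At $s=t_c$ it is the product between $Z_+$ and $Z_-$ in (\ref{eq:G}). Since $W=1+O(\sigma)$ is invertible, differentiation gives the exact equation
\beq\label{eq:flow}
\partial_sU=-\Gamma[\sigma(\cdot+s)]\,U\ ,\qquad
\Gamma[f]=\E+\frac{d}{d\varepsilon}W[(\chi+\varepsilon\chi')f]\Big|_{\varepsilon=0}\,W[\chi f]^{-1}\ .
\eeq
The ratio in $\Gamma$ is a Euclidean version of Bogoliubov's formula for an interacting field~\cite{BS}.

Equation~(\ref{eq:flow}) is useful because of two facts, both proved in Appendix~\ref{app:proof}. First, $\Gamma[f]$ is local in time: the influence of $f$ at time $t$ decays exponentially with $|t|$. Second, $\Gamma[\sigma]$ stays finite when ${\rm Re}\,w\to0$, although $\log w$ then becomes singular on the equator $n_d=0$. No new counterterms are needed there, because every factor of $\sigma$ is analytic in the same half-plane.

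For $|t|\ll\ell$, Equation~(\ref{eq:w}) reduces to $w=0^+-in_d$. The generator is therefore constant over an interval of length $2\ell$, and each end contributes a fixed matrix. Appendix~\ref{app:assemble} controls the errors and gives, to every order in perturbation theory,
\beq\label{eq:main}
\boxed{\;\begin{gathered}
G(X)=L\,X^{-2\hG}\,R+O\big(X^{-2\Delta_0-\eta}\big)\ ,\\[3pt]
\hG=\Gamma[\sigma_0]\ ,\qquad \sigma_0(n)=\bar\lambda\big(H(0^+-in_d)\big)-\lambda_H\ .
\end{gathered}\;}
\eeq
The matrices $L$ and $R$ are invertible and independent of $X$. The number $\eta>0$ may depend on the order.

The leading term obeys $X\partial_XG=-2L\hG L^{-1}G$. This is the DRG equation, and it resums all the logarithms at leading power. We call the eigenvalues $\hD$ of $\hG$ the late-time exponents. They are determined by $G$, so they do not depend on $\chi$.

\subsection{Late-Time Exponents from Flat Space}\label{sec:flat}

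Let $\cO(n)$ be the matrix of $\cO$ on $V$ at $t=0$, with its vacuum expectation value subtracted, and let $Y=\int d\Omega\,\sigma_0\,\cO(n)$. Expanding (\ref{eq:flow}) to first order in the source,
\beq
\hG=\E-\int dt\,\chi'(t)\,e^{t\E}Ye^{-t\E}+O(\beta^2)=\E+Y+[\E,Y_1]+O(\beta^2)\ ,
\eeq
where $Y_1=-\int dt\,\chi'(t)\int_0^tdt'\,e^{t'\E}Ye^{-t'\E}$. Conjugation by $1+Y_1$ removes the commutator and can be absorbed in $L$ and $R$. Hence
\beq\label{eq:first}
\boxed{\;\hG=\E+\beta\int d\Omega\;\frac{(0^+-in_d)^\omega-1}{\omega}\;\cO(n)+O(\beta^2)\ .\;}
\eeq
The second term is not invariant under $SO(d)$. It can split the components of a spinning operator and mix operators of different spin.

We can eliminate $\E$ and $\cO(n)$ in favor of a flat space correlator. Take an irreducible multiplet of $SO(d)$ and the internal symmetry, with $D$ components. Assume that each component is among the lightest states of its sector, and that no other copy of the multiplet has the same $\Delta_0$. Then $\E$ is a number on the multiplet, and the trace of $\cO(n)$ over it is independent of $n$. Writing $A=D^{-1}\int d\Omega\,{\rm tr}\,\cO(n)$, we find
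\beq\label{eq:dStrace}
\frac1D{\rm tr}\,\hG=\E+\frac{\beta A}{\omega}\big(m_d(\omega)-1\big)+O(\beta^2)\ ,
\eeq
where $m_d$ is the average of $(0^+-in_d)^\omega$ over the sphere.

In flat space, define the effective dimension of the multiplet at separation $r$ by
\beq\label{eq:Deff}
\De(r)=-\frac1{2D}\,r\partial_r\log\big|\det G_{\rm flat}(r)\big|\ .
\eeq
Flat space is the limit $X=Hr\to0$ of (\ref{eq:metric}), in which $Hw=2(\cosh t-n_d)/r$. Equation~(\ref{eq:G}) gives
\beq
\frac1D\log|\det G_{\rm flat}|=-2t_c\E-A\int dt\,\langle\sigma\rangle+{\rm const}+O(\beta^2)\ ,
\eeq
where $\langle\cdot\rangle$ is the average over $n$ and $t_c=\log(\Lambda r)$. The integral is done in Appendix~\ref{app:int}, with the result
\beq\label{eq:flattrace}
\De(r)=\E+\frac{\beta A}{\omega}\big((Hr)^{-\omega}f_d(\omega)-1\big)+O(\beta^2)\ .
\eeq
The functions $m_d$ and $f_d$ are given in (\ref{eq:md}) and (\ref{eq:fd}). They do not depend on the operator. Equations~(\ref{eq:dStrace}) and (\ref{eq:flattrace}) agree when $(Hr)^{-\omega}=m_d/f_d$, so
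\beq\label{eq:rstar}
\boxed{\;\frac1D{\rm tr}\,\hG=\De(r_*)+O(\beta^2)\ ,\qquad
Hr_*=2\left[\frac{\Gamma(1-\frac\omega2)\,\Gamma(\frac d2+\omega)}{\Gamma(\frac{d+\omega}2)}\right]^{1/\omega}.\;}
\eeq
In four dimensions,
\beq
Hr_*=2\sqrt e\,\Big[1+\Big(\frac{\pi^2}{12}-\frac38\Big)\omega+O(\omega^2)\Big]\ .
\eeq

For a scalar that is alone in $V$, the left side of (\ref{eq:rstar}) is the late-time exponent itself. When $\lambda\sim\epsilon$ we have $\beta\sim\epsilon^2$, and the error is of order $\epsilon^4$. The result is independent of the renormalization scheme to this accuracy, whereas $\gamma(H)$ changes at order $\beta$ when the operator is redefined.

\subsection{Conserved Currents}\label{sec:J}

A conserved current has no anomalous dimension in flat space, so (\ref{eq:GP}) would give it the exponent $d-1$. Suppose its components are the only lightest states in their sectors. Its two-point function has a part $G_\parallel$ along the geodesic and a transverse part $G_\perp$. Conservation on the sphere reads
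\beq\label{eq:cons}
\partial_\theta G_\parallel+(d-1)\big(\cot\theta\,G_\parallel-\csc\theta\,G_\perp\big)=0\ .
\eeq
At large $X$ this becomes $(\frac12X\partial_X+d-1)G_\parallel=O(X^{-2}G_{\parallel,\perp})$. Thus $X^{2d-2}G_\parallel$ tends to a constant at each order. The charge density has $\hD_\parallel=d-1$ exactly.

In flat space, write $G_\parallel=-C_J(r)\,r^{2-2d}$ and $q(r)=-r\partial_r\log C_J$. Note that $q=O(\beta)$ and $-r\partial_rq=\omega q+O(\beta^2)$. The flat limit of (\ref{eq:cons}) gives $G_\perp=-G_\parallel\,[1+q/(d-1)]$, and therefore
\beq
\De=d-1+\frac12\Big(1+\frac\omega d\Big)q+O(\beta^2)\ .
\eeq
By (\ref{eq:rstar}), $\De(r_*)$ is the mean of the $d$ exponents. One of them is protected, so the spatial components have
\beq\label{eq:J}
\boxed{\;\hD_\perp=d-1+\frac{d+\omega}{2(d-1)}\,q(r_*)+O(\beta^2)\ .\;}
\eeq
The running of the central charge $C_J$ thus appears as an anomalous decay rate.

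\subsection{Mixing with the Energy Density}\label{sec:mix}

The operator $\cO$ is never alone in $V$, because the energy density has the same $\Delta_0=d$. Suppose $\cO$ and $T_{\mu\nu}$ are the only singlets of dimension at most $d$, besides the identity. In the scalar sector, $V$ is then spanned by the unit states $|O\rangle$ and $|T\rangle$ created by $\cO$ and by the $dd$ component of the traceless stress tensor.

Rotational symmetry gives $\langle O|\cO(n)|T\rangle\propto n_d^2-1/d$, and we choose the phase of $|T\rangle$ to make this real. By (\ref{eq:first}), $\hG$ is real and symmetric at order $\beta$, with an off-diagonal entry $b=O(\beta)$. By (\ref{eq:rstar}), $\hG_{OO}=\De(r_*)+O(\beta^2)$, where $\De=d+\omega+O(\beta)$ refers to $\cO$.

Energy conservation fixes the other entries. The argument parallels the use of the trace of the stress tensor in anti-de Sitter space~\cite{CCDS}. Let $\rho=T_{dd}$ and $\Theta=T^\mu{}_\mu=\pm\beta\cO$, with a sign that depends on conventions. The analogue of (\ref{eq:cons}) is
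\beq
\partial_\theta\rho+\cot\theta\,(d\,\rho-\Theta)=0\ ,
\eeq
up to terms with a factor $\csc\theta$ when the other operator has spin. At large $X$ it becomes $(\frac12X\partial_X+d)\rho=\Theta$, up to relative order $X^{-2}$. Inserting (\ref{eq:main}) and using that $R$ is invertible, we get
\beq\label{eq:row}
L_\rho\,(d-\hG)=L_\Theta\ ,
\eeq
where $L_\rho$ and $L_\Theta$ are the row vectors of the two operators.

Since $SO(d)$ is broken only at order $\beta$, these vectors are
\beq
L_\rho=n_T\big(\langle T|+O(\beta)\big)\ ,\qquad L_\Theta=\pm\beta\,n_O\big(\langle O|+O(\beta)\big)\ .
\eeq
At leading order, and in units $H=1$, the two-point functions give $|n_O|^2=C_\cO$ and $|n_T|^2=\frac{d-1}dC_T$. Here $\langle\cO\cO\rangle=C_\cO/x^{2d}$ and $\langle T_{dd}T_{dd}\rangle=\frac{d-1}dC_T/x^{2d}$ at separation $x$ along the $d$-th axis. The $T$ component of (\ref{eq:row}) gives $\hG_{TT}=d+O(\beta^2)$, and the $O$ component gives $b$:
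\beq\label{eq:mix}
\boxed{\;\hG=\begin{pmatrix}\De(r_*)&b\\ b&d\end{pmatrix}+O(\beta^2)\ ,\qquad b^2=\frac d{d-1}\,\frac{\beta^2C_\cO}{C_T}\ .\;}
\eeq
The formula for $b^2$ holds at leading order in the coupling.

\subsection{Summary}

We can now return to the flow studied in~\cite{GP}, for which $d=4$, $C_\cO=1$ and $\beta=-\epsilon\lambda+\pi^2C\lambda^2+\dots$, with $C$ the OPE coefficient. Stay away from the midpoint of the flow, so that $\omega$ is of order $\epsilon$. Under the assumption of Section~\ref{sec:mix}, the eigenvalues of (\ref{eq:mix}) are
\beq\label{eq:two}
\hD_O=\De(r_*)+\frac{4\beta^2}{3\omega C_T}+O(\epsilon^4)\ ,\qquad
\hD_T=4-\frac{4\beta^2}{3\omega C_T}+O(\epsilon^4)\ .
\eeq
Both appear in $\langle\cO\cO\rangle$, the second with relative weight $b^2/\omega^2\sim\epsilon^2$. At order $\epsilon$, $\hD_O=4+\omega=\Delta+\gamma(H)$, which confirms (\ref{eq:GP}) at leading-log order for this flow. On the infrared half of the flow, however, $\omega>0$ and $\hD_T<\hD_O$. The term omitted in (\ref{eq:GP}) is then the one that survives at the latest times.

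\section{Yang--Mills Theory}\label{sec:YM}

We next consider pure $SU(N)$ Yang--Mills theory in four dimensions, with $H$ far above the strong coupling scale. With $\lambda=\log g$, the beta function is
\beq
\kappa\equiv\frac{\beta(g)}{g}=-11\,\frac{g^2N}{48\pi^2}+O(g^4)\ ,
\eeq
and $\cO=-\frac12F^a_{\mu\nu}F^a_{\mu\nu}$ for canonically normalized fields. This operator has nonzero matrix elements in the free theory. The second term of (\ref{eq:first}) is therefore of order $g^2$, like a one-loop anomalous dimension.

\subsection{The One-Loop Matrix}

For each color, the free propagator is
\beq
\langle F_{\mu\nu}(x)F_{\rho\sigma}(0)\rangle=\frac{I_{\mu\rho}I_{\nu\sigma}-I_{\mu\sigma}I_{\nu\rho}}{\pi^2x^4}\ ,\qquad I_{\mu\nu}=\delta_{\mu\nu}-\frac{2x_\mu x_\nu}{x^2}\ .
\eeq
The unit one-gluon states are $|\mu\nu\rangle=\pi F_{\mu\nu}(0)|0\rangle$. Contracting one factor of $F$ with each state gives, with no sum on indices,
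\beq\label{eq:gluon}
\langle\mu\nu|\cO(n)|\mu\nu\rangle=\frac4{\pi^2}\Big[\Big(n_\mu^2-\frac14\Big)+\Big(n_\nu^2-\frac14\Big)\Big]\ .
\eeq
The off-diagonal elements are odd in a spatial component of $n$ and drop out of (\ref{eq:first}). So does the imaginary part of $\log(0^+-in_4)$, which is odd in $n_4$. The remaining averages are
\beq\label{eq:avg}
\big\langle(n_4^2-\tfrac14)\log|n_4|\big\rangle=\tfrac3{16}\ ,\qquad\big\langle(n_i^2-\tfrac14)\log|n_4|\big\rangle=-\tfrac1{16}\ .
\eeq
The volume of $S^3$ is $2\pi^2$. Each electric field ${\cal E}_i=F_{i4}$ therefore contributes $+\kappa$ to (\ref{eq:first}), and each magnetic field ${\cal B}_i$ contributes $-\kappa$.

We also need $\E$. An operator at the origin of flat space corresponds to a source that is independent of $n$, and (\ref{eq:gluon}) averages to zero against it. The generator (\ref{eq:flow}) in flat space is thus $\E+O(g^4)$, so $\E=\Delta_0+\gamma+O(g^4)$, with $\gamma$ the usual one-loop anomalous dimension matrix. For operators made of field strengths without derivatives, and lightest in their sector,
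\beq\label{eq:gauge}
\hG=\Delta_0+\gamma+\kappa\,(N_{\cal E}-N_{\cal B})+O(g^4)\ ,
\eeq
where $N_{\cal E}$ and $N_{\cal B}$ count electric and magnetic fields.

The same formula applies to the photon in massless QED, where $\gamma=\kappa$. It gives $\hD_{\cal B}=2$ and $\hD_{\cal E}=2+2\kappa$. The first value is required by the Bianchi identity, which checks the sign and size of the new term. The splitting of the two exponents is the effect discussed in~\cite{BPST}.

\subsection{The Lightest Operators}

The lightest gauge-invariant operators have two field strengths and $\Delta_0=4$. In flat space, ${\rm tr}\,F^2$ and ${\rm tr}\,F\tilde F$ have $\gamma=2\kappa$, and the stress tensor has $\gamma=0$. The multiplet $(2,0)\oplus(0,2)$ has $\gamma=7g^2N/24\pi^2$~\cite{BFHZ}. This is exact in $N$ at one loop, because the two gluons form a color singlet.

In Euclidean signature, $F^2\propto{\cal E}^2+{\cal B}^2$ and $T_{44}\propto{\cal E}^2-{\cal B}^2$. The last term of (\ref{eq:gauge}) exchanges them with coefficient $2\kappa$. In this basis,
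\beq
\hG=4+2\kappa\begin{pmatrix}1&1\\1&0\end{pmatrix}+O(g^4)\ .
\eeq
This can be compared with (\ref{eq:mix}), where $b$ came from energy conservation instead. Per gluon, $C_\cO=12/\pi^4$ and $C_T=4/\pi^4$, so $b^2=4\kappa^2$ and the two derivations agree. The exponents are
\beq\label{eq:golden}
\boxed{\;\hD_\pm=4+(1\pm\sqrt5)\,\kappa+O(g^4)\ .\;}
\eeq
At leading-log order,
\beq\label{eq:fib}
\langle{\rm tr}F^2\,{\rm tr}F^2\rangle\propto\sum_\pm\frac{5\pm\sqrt5}{10}\,X^{-2\hD_\pm}=X^{-8}\sum_{k\geq0}F_{k+1}\frac{(-4\kappa\log X)^k}{k!}\ ,
\eeq
where $F_1,F_2,F_3,\ldots=1,1,2,\ldots$ are the Fibonacci numbers. Equation~(\ref{eq:GP}) would replace all of them by $1$. The two answers share the first logarithm and differ by a factor of two in the second. A calculation of the first logarithm in this correlator cannot tell them apart.

The other sectors work in the same way. For spin two and even parity, the last term of (\ref{eq:gauge}) mixes $T_{ij}$ with the $(2,0)\oplus(0,2)$ operator, again with coefficient $2\kappa$. It vanishes on operators with one ${\cal E}$ and one ${\cal B}$. Table~\ref{tab} lists the results. The slowest decay belongs to the scalar with exponent $\hD_+$.

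\begin{table}[h]
\centering
\begin{tabular}{cccc}
\toprule
Spin and parity & Operators & Flat space & de Sitter\\
\midrule
$0^+$ & ${\cal E}^2,\ {\cal B}^2$ & $-22,\ 0$ & $-11(1\pm\sqrt5)$\\
$0^-$ & ${\cal E}\cdot{\cal B}$ & $-22$ & $-22$\\
$1^-$ & ${\cal E}\times{\cal B}$ & $0$ & $0$\\
$2^+$ & ${\cal E}_{(i}{\cal E}_{j)},\ {\cal B}_{(i}{\cal B}_{j)}$ & $14,\ 0$ & $7\pm\sqrt{533}$\\
$2^-$ & ${\cal E}_{(i}{\cal B}_{j)}$ & $14$ & $14$\\
\bottomrule
\end{tabular}
\caption{One-loop shifts of the exponents from $4$, in units of $g^2(H)N/48\pi^2$.}\label{tab}
\end{table}

\section{Massless QCD}\label{sec:QCD}

Our last example is $SU(3)$ gauge theory with $n_f\geq3$ massless quarks. Let $a_s=\alpha_s(H)/\pi$ in the $\overline{\rm MS}$ scheme and $\beta_0=11-\frac23n_f$, so that $\mu\,da_s/d\mu=-\frac12\beta_0a_s^2$ at leading order. The scalar density $\bar\psi_R\psi_L$ and the components of the flavor currents are the only lightest states in their sectors.

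At $g=0$ the quarks decouple from the gluons, and the gluon factor cancels in (\ref{eq:W}). Every $\sigma$-dependent term of $W$ therefore has an extra factor of $g^2$. The errors in (\ref{eq:rstar}) and (\ref{eq:J}) are then $O(g^2\kappa^2)=O(a_s^3)$, and we obtain complete two-loop results with $r_*=2\sqrt e/H$.

The flat space correlator of the scalar density is~\cite{CM}
\beq
G_{\rm flat}\propto\frac{\overline m^2(\tilde\mu)}{r^6}\Big[1+\frac23a_s(\tilde\mu)+O(a_s^2)\Big]\ ,\qquad\tilde\mu=\frac{2e^{-\gamma_E}}{r}\ .
\eeq
Here $\overline m$ runs like a quark mass,
\beq
\frac{d\log\overline m}{d\log\mu}=-2a_s-\Big(\frac{101}{12}-\frac5{18}n_f\Big)a_s^2+O(a_s^3)\ .
\eeq
By (\ref{eq:Deff}), $\De=3+d\log\overline m/d\log\tilde\mu-\frac16\beta_0a_s^2$. At $r=r_*$ we have $\tilde\mu=He^{-\gamma_E-1/2}$, and so
\beq
\hD_{\bar\psi\psi}=3-2a_s-\Big[\frac{101}{12}-\frac5{18}n_f+\Big(\gamma_E+\frac23\Big)\beta_0\Big]a_s^2+O(a_s^3)\ .
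\eeq
The term proportional to $\beta_0$ is the difference from $\Delta+\gamma(H)$.

For a flavor current, $C_J\propto1+a_s+O(a_s^2)$~\cite{CM}, so $q=-\frac12\beta_0a_s^2$. The charge density has exponent $3$, while (\ref{eq:J}) gives for the spatial current
\beq
\hD_\perp=3-\frac{\beta_0}3\,a_s^2+O(a_s^3)\ .
\eeq
In an asymptotically free theory, the flavor currents decay more slowly than the charges they transport.

\section{Conclusions}\label{sec:conc}

Near a CFT, the DRG holds to all orders for the two-point functions of the lightest operators in each sector. Its generator is a matrix, which differs from the flat space anomalous dimension by terms proportional to the beta function. We have computed the terms linear in the beta function. They supply two further orders for nearly marginal flows, and they change the leading result in gauge theories.

The argument has limits. It is perturbative, and we have not addressed convergence. It does not treat subleading powers of $X$, higher-point functions, or light scalars that are far from conformal coupling. In the four-dimensional $\phi^4$ and Yukawa theories, Equation~(\ref{eq:main}) still holds, as explained in Appendix~\ref{app:assemble}. Their exponents also depend on the coupling of $\phi^2$ to curvature, which (\ref{eq:rstar}) does not include.

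Equation~(\ref{eq:flow}) defines the terms of order $\beta^2$ as well. They involve four-point functions with two insertions of $\cO$, and are the next step toward the two-loop Yang--Mills spectrum.

\appendix

\section{Details of the All-Orders Argument}\label{app:proof}

We work at a fixed order. Constants, the degrees of polynomials, and $\eta>0$ may depend on that order. We decrease $\eta$ when necessary to absorb polynomial factors.

\subsection{Bounds on the Correlators}

Let $K_k(x_1,\ldots,x_k)$ be the $k$-th functional derivative of $W$ at $\sigma=0$, with each point averaged over the rotations that fix $z\equiv n_d$. A smooth partition of unity confines each point to a unit cell in $t$. Choose a smooth function $\varphi(z)$ that is $1$ for $|z|\leq\frac14$ and $0$ for $|z|\geq\frac12$, and let
\beq
{\cal V}=\sum_i\varphi(z_i)\,\partial_{z_i}\ .
\eeq
We say that a kernel $K$ is \emph{bounded by $B$} in given cells if, for all test functions $\Phi$ supported there,
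\beq\label{eq:bounded}
|\langle K,{\cal V}^j\Phi\rangle|\leq C_j\,B\,\|\Phi\|_{C^M}\qquad(j=0,1,2,\ldots)\ ,
\eeq
with $M$ independent of $j$.

The independence of $M$ from $j$ is the content of (iii). The operator ${\cal V}$ moves all points along the same vector field. Its action on the separation of two points vanishes when they collide, so it does not raise the degree of singularity.

Properties (ii) and (iii) give two statements:
\begin{enumerate}
\item[(a)] $K_k$ is bounded by a polynomial in the times of the cells.
\item[(b)] If the cells split into a later set $A$ and an earlier set $A'$, separated by a time $D$, then $K_k-K_AK_{A'}$ is bounded by $e^{-\nu D}$ times a polynomial, with $\nu>0$.
\end{enumerate}
To see this, insert energy eigenstates in the gaps. The insertions preserve the sector, so the lightest intermediate states are those of $V$. They give the product $K_AK_{A'}$, and all other states are suppressed by the gap to the next level. The denominator of (\ref{eq:W}) factorizes in the same way. Energy shifts produce only powers of $t$ at a fixed order.

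In the sector of the vacuum we use the familiar device of taking two copies of the theory. The numerator of (\ref{eq:W}), over a common denominator, is the matrix of ${\cal U}\otimes{\cal U}$ between the states $|0\rangle\wedge|v\rangle$ with $v\in V$. These are the lightest states in the antisymmetric square of the sector, so the same argument applies. By the Leibniz rule, bounds of the form (\ref{eq:bounded}) also hold for products of kernels in different variables.

\subsection{Locality of the Generator}

Consider a term of $\Gamma[f]-\E$ with $k$ factors of $f$. All its points have $t\leq1$, and one marked point lies in the support of $\chi'$. Suppose the earliest point is at $t=-m$. Then the points have a gap of length at least $m/k-O(1)$, with the marked point on its later side.

Split the source as $f_A+f_{A'}$ across this gap. By (b), up to exponentially small terms, we may replace $W$ by $W_AW_{A'}$. Writing a dot for $d/d\varepsilon$,
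\beq
\dot W\,W^{-1}\to\dot W_AW_{A'}\,(W_AW_{A'})^{-1}=\dot W_AW_A^{-1}\ .
\eeq
The right side does not depend on $f_{A'}$, so it does not contribute to a term with points in $A'$. The kernel of $\Gamma$ is therefore bounded by $Ce^{-\eta m}$. In particular, the sum over cells converges for sources of polynomial growth.

\subsection{Finiteness at the Equator}

Let $w=u(t)-iyz$, where $u$ is a positive combination of $e^{\pm t}$ and $\frac12\leq y\leq1$. Consider a test function
\beq
\Phi_h=\prod_ip_i(x_i)\,F_i\big(w(x_i)+h\big)\ ,\qquad0\leq h\leq1\ .
\eeq
The $p_i$ are smooth and supported in unit cells, and each $F_i$ has the form $w^{-j}\log^{j'}w$. We claim that if $K$ is bounded by $B$, then $I(h)=\langle K,\Phi_h\rangle$ obeys $|I(0)|\leq CB$, uniformly as $u\to0$. The proof adapts the standard construction of boundary values of analytic functions~\cite{Hormander}.

Define ${\cal D}=\partial_h-(i/y){\cal V}$. Since $\partial_zw=-iy$,
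\beq
\Big(\partial_h-\frac iy\varphi\,\partial_z\Big)F(w+h)=(1-\varphi)\,F'(w+h)\ .
\eeq
The right side is supported where $|w+h|\geq\frac18$, so it is uniformly smooth. Applying ${\cal D}$ therefore never makes a factor more singular, and
\beq
\|{\cal D}^j\Phi_h\|_{C^M}\leq C_j\,h^{-M'}\ ,
\eeq
with $M'$ independent of $j$. The operators ${\cal D}$ and ${\cal V}$ commute. Expanding $\partial_h^J=({\cal D}+i{\cal V}/y)^J$ and using (\ref{eq:bounded}), we get $|I^{(J)}(h)|\leq C_JB\,h^{-M'}$ for every $J$. Choose $J>M'$. Taylor's formula,
\beq
I(0)=\sum_{j<J}\frac{(-1)^j}{j!}I^{(j)}(1)+\frac{(-1)^J}{(J-1)!}\int_0^1dh\,h^{J-1}I^{(J)}(h)\ ,
\eeq
then proves the claim. In cells where $u$ is large, the derivatives of $\log w$ are bounded, and the constant grows only as a power of $\log u$.

Now take two profiles $w$ and $w'$ of this form, and interpolate linearly between them. The derivative along the interpolation replaces one factor $F$ by $(w'-w)F'$, which is again of the allowed type. Up to powers of $\log(2+u+u')$, the pairing therefore changes by at most
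\beq\label{eq:lip}
CB\,\max_{\rm cells}\frac{|u-u'|+|y-y'|}{1+\min(u,u')}\ .
\eeq
It follows that the limit $u\to0$ exists. Together with locality, this shows that $\hG=\Gamma[\sigma_0]$ is finite at every order.

\subsection{The Late-Time Limit}\label{app:assemble}

Write $\Gamma(s)$ for the generator in (\ref{eq:flow}). Let $\Gamma_\pm(s)$ be the generator for the profile $w_\pm=e^{\pm t-\ell}-in_d$, keeping only the cutoff at $\pm t_c$. Let $\Gamma^{\rm flat}_\pm(s)$ be the same for $w=e^{\pm t-\ell}$, which describes a single operator in flat space. All four depend on $s$ and $\ell$ only through $s\mp\ell$. Uniformly in $\Lambda\geq H$,
\begin{align}
\Gamma(s)-\Gamma_\pm(s)&=O\big(e^{-\eta(\ell\pm s)}\big)\ ,&\pm s&\geq0\ ,\label{eq:e1}\\
\Gamma_\pm(s)-\hG&=O\big(e^{-\eta(\ell\mp s)}\big)\ ,&\pm s&\leq\ell\ ,\label{eq:e2}\\
\Gamma_\pm(s)-\Gamma^{\rm flat}_\pm(s)&=O\big(e^{-\eta(\pm s-\ell)}\big)\ ,&\pm s&\geq\ell\ .\label{eq:e3}
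\end{align}

To prove any of these, write its right side as $e^{-\eta m}$. Terms with a point earlier than $s-m/2$ are small by locality. In the other terms, all points lie between $s-m/2$ and $s+1$. For (\ref{eq:e1}) and (\ref{eq:e2}), the ratio in (\ref{eq:lip}) is at most $Ce^{\mp t-\ell}$ and $Ce^{\pm t-\ell}$ respectively. For (\ref{eq:e3}) the sources are smooth, and the two values of $\log w$ differ by $O(e^{\mp t+\ell})$. In each case the difference is $O(e^{-m/2})$ on this interval.

The rest is a comparison of linear differential equations, as in Levinson's theorem. If $U$ and $U'$ evolve with generators $\Gamma$ and $\Gamma'$, then
\beq
\partial_s(U'^{-1}U)=-U'^{-1}(\Gamma-\Gamma')U'\,(U'^{-1}U)\ .
\eeq
All our generators equal $\Delta_0$ at zeroth order and grow at most polynomially. Conjugation by $U'$ therefore costs only a polynomial at each order, and an exponentially decaying difference $\Gamma-\Gamma'$ gives a convergent factor. We apply this three times.
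\begin{enumerate}
\item By (\ref{eq:e3}), the limit $\Lambda\to\infty$ exists when $Z_\pm$ are the inverses of the flat space evolution between the distances $1/\Lambda$ and $1/H$. This is the usual operator renormalization at $\mu=H$.
\item By (\ref{eq:e1}), we may replace $\Gamma$ by $\Gamma_-$ for $s<0$ and by $\Gamma_+$ for $s>0$, with a relative error $O(e^{-\eta\ell})$.
\item By (\ref{eq:e2}), the two halves of the evolution are then $e^{-\ell\hG}R$ and $Le^{-\ell\hG}$, with the same relative error. The matrices $L$ and $R$ are independent of $\ell$, and they are invertible because they are invertible at zeroth order.
\end{enumerate}
Multiplying the two halves gives (\ref{eq:main}).

If the theory contains a singlet such as $\phi^2$, property (i) also produces a source for it. At each order this source is a sum of terms $w^{-j}\log^{j'}w$ multiplied by $(\partial w)^2$, $\Box w$ or a constant, and it grows at most logarithmically at large $u$. The estimates above allow such terms. Equation~(\ref{eq:main}) thus holds with this source added to $\sigma_0$, provided the mass and the departure from conformal coupling are treated as perturbations.

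\section{Details of the Integrals}\label{app:int}

\subsection{Averages on the Sphere and the Cylinder}

The average of $|n_d|^\omega$ over $S^{d-1}$ is a beta integral, and the phases of $(0^+-in_d)^\omega$ average to $\cos(\pi\omega/2)$. Hence
\beq\label{eq:md}
m_d(\omega)=\cos\frac{\pi\omega}2\,\frac{\Gamma(\frac d2)\Gamma(\frac{1+\omega}2)}{\sqrt\pi\,\Gamma(\frac{d+\omega}2)}=\frac{\sqrt\pi\,\Gamma(\frac d2)}{\Gamma(\frac{1-\omega}2)\Gamma(\frac{d+\omega}2)}\ .
\eeq
The same integral gives $\langle|n_d|^\omega n_d^2\rangle=\frac{1+\omega}{d+\omega}\langle|n_d|^\omega\rangle$. Differentiating at $\omega=0$ yields $\langle(n_d^2-\frac1d)\log|n_d|\rangle=(d-1)/d^2$, and (\ref{eq:avg}) follows.

In flat space, with operators at $x_1$ and $x_2$, we have $2(\cosh t-n_d)=r^2/(|x-x_1||x-x_2|)$. For $-d/2<\omega<0$, the standard convolution of two powers gives
\beq
\int dt\,d\Omega\,[2(\cosh t-n_d)]^\omega=\int\frac{r^{d+2\omega}\,d^dx}{(|x-x_1||x-x_2|)^{d+\omega}}=\pi^{d/2}\frac{\Gamma(-\frac\omega2)^2\,\Gamma(\frac d2+\omega)}{\Gamma(\frac{d+\omega}2)^2\,\Gamma(-\omega)}\ .
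\eeq
Divide by the volume of $S^{d-1}$ and remove the tails $|t|>t_c$. The result is $\frac2\omega[e^{\omega t_c}-f_d(\omega)]$, up to terms that vanish exponentially in $t_c$, where
\beq\label{eq:fd}
f_d(\omega)=\frac{\Gamma(1-\frac\omega2)^2\,\Gamma(\frac d2+\omega)\,\Gamma(\frac d2)}{\Gamma(1-\omega)\,\Gamma(\frac{d+\omega}2)^2}\ .
\eeq
This is analytic at $\omega=0$. With $t_c=\log(\Lambda r)$, Equation~(\ref{eq:sigma}) now gives
\beq
\int dt\,\langle\sigma\rangle=-\frac{2\beta}{\omega^2}\big[(Hr)^{-\omega}f_d(\omega)-1\big]-\frac{2\beta}\omega\log(Hr)+{\rm const}+O(\beta^2)\ .
\eeq
Smoothing the cutoff changes only the constant. Differentiating in $r$ gives (\ref{eq:flattrace}). The duplication formula reduces $m_d/f_d$ to the expression used in (\ref{eq:rstar}).

\subsection{A Check with a Free Field}

The first-order calculations did not require $\omega$ to be small. We can therefore test them by adding a mass $m^2$ to a conformally coupled scalar. This has $\omega=-2$, and we take $d>4$ so that the flat space integral converges. Equation~(\ref{eq:rstar}) gives $(Hr_*)^2=2(d-4)$.

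The flat space propagator is
\beq
G_{\rm flat}\propto r^{2-d}\Big[1-\frac{m^2r^2}{2(d-4)}+\dots\Big]\ ,
\eeq
so $\De(r_*)=\frac{d-2}2+m^2/H^2$. This matches the exact exponent $\Delta_-=\frac{d-1}2-\sqrt{\frac14-m^2/H^2}$ at first order.

For the current of a complex scalar, $G_\parallel\propto G_{\rm flat}^2\,\partial_r^2\log G_{\rm flat}$. This gives $q=2(d-1)m^2r^2/[(d-2)(d-4)]$, and (\ref{eq:J}) predicts $\hD_\perp=d-1+2m^2/H^2$. The exact exponent of $\phi^*\partial_i\phi$ is $2\Delta_-+1$, which agrees.

\begin{thebibliography}{99}
\bibitem{Weinberg} S.~Weinberg, ``Quantum contributions to cosmological correlations,'' arXiv:hep-th/0506236.
\bibitem{Burgess} C.~P.~Burgess, L.~Leblond, R.~Holman and S.~Shandera, ``Super-Hubble de Sitter fluctuations and the dynamical RG,'' arXiv:0912.1608.
\bibitem{GP} D.~Green and A.~Premkumar, ``Dynamical RG and critical phenomena in de Sitter space,'' arXiv:2001.05974.
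\bibitem{SdSET} T.~Cohen and D.~Green, ``Soft de Sitter Effective Theory,'' arXiv:2007.03693.
\bibitem{CGH} T.~Cohen, D.~Green and Y.~Huang, ``Operator origin of anomalous dimensions in de Sitter space,'' arXiv:2407.08581.
\bibitem{Premkumar} A.~Premkumar, ``Regulating loops in de Sitter spacetime,'' arXiv:2110.12504.
\bibitem{MM} D.~Marolf and I.~A.~Morrison, ``The IR stability of de Sitter QFT: results at all orders,'' arXiv:1010.5327.
\bibitem{Hollands} S.~Hollands, ``Correlators, Feynman diagrams, and quantum no-hair in deSitter spacetime,'' arXiv:1010.5367.
\bibitem{FS} M.~C.~Fiore and A.~F.~Sanfilippo, ``Classical conformal invariance and superhorizon dynamics in de Sitter,'' arXiv:2607.06679.
\bibitem{GV} G.~Galati and S.~Vitouladitis, ``Ising the way into de Sitter,'' arXiv:2607.14219.
\bibitem{ST} C.~Sleight and M.~Taronna, ``(Non-)conserved currents and cosmological correlators,'' arXiv:2509.18888.
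\bibitem{BPST} E.~Bianchi, S.~Ployet, C.~Sleight and M.~Taronna, ``Late-time electric screening in dS from EAdS loops,'' arXiv:2610.18782.
\bibitem{HMPS} M.~Hogervorst, M.~Meineri, J.~Penedones and K.~Salehi Vaziri, ``Hamiltonian truncation in anti-de Sitter spacetime,'' arXiv:2104.10689.
\bibitem{LMvR} E.~Lauria, M.~Milam and B.~C.~van Rees, ``Perturbative RG flows in AdS: an \'etude,'' arXiv:2309.10031.
\bibitem{CCDS} R.~Ciccone, F.~De Cesare, L.~Di Pietro and M.~Serone, ``Exploring confinement in anti-de Sitter space,'' arXiv:2407.06268; ``QCD in AdS,'' arXiv:2511.04752.
\bibitem{HMM} A.~Higuchi, D.~Marolf and I.~A.~Morrison, ``On the equivalence between Euclidean and in-in formalisms in de Sitter QFT,'' arXiv:1012.3415.
\bibitem{GLSSZ} D.~Green, M.~Lewandowski, L.~Senatore, E.~Silverstein and M.~Zaldarriaga, ``Anomalous dimensions and non-Gaussianity,'' arXiv:1301.2630.
\bibitem{Osborn} H.~Osborn, ``Weyl consistency conditions and a local renormalisation group equation for general renormalisable field theories,'' Nucl.\ Phys.\ B363 (1991) 486.
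\bibitem{PRER} D.~Pappadopulo, S.~Rychkov, J.~Espin and R.~Rattazzi, ``OPE convergence in conformal field theory,'' arXiv:1208.6449.
\bibitem{BF} R.~Brunetti and K.~Fredenhagen, ``Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds,'' arXiv:math-ph/9903028.
\bibitem{Polchinski} J.~Polchinski, ``Renormalization and effective Lagrangians,'' Nucl.\ Phys.\ B231 (1984) 269.
\bibitem{BS} N.~N.~Bogoliubov and D.~V.~Shirkov, \emph{Introduction to the Theory of Quantized Fields}, Interscience (1959).
\bibitem{BFHZ} N.~Beisert, G.~Ferretti, R.~Heise and K.~Zarembo, ``One-loop QCD spin chain and its spectrum,'' arXiv:hep-th/0412029.
\bibitem{CM} K.~G.~Chetyrkin and A.~Maier, ``Massless correlators of vector, scalar and tensor currents in position space at orders $\alpha_s^3$ and $\alpha_s^4$: explicit analytical results,'' arXiv:1010.1145.
\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer (1983), Section 3.1.
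\end{thebibliography}

\end{document}
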